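\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\wt}{\widetilde}
\titleformat{\section}[block]{\normalfont\Large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}[block]{\normalfont\large\bfseries\filcenter}{\thesubsection}{1em}{}

\title{An elementary proof that the circular arc spaces have a unique
operator space structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
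\maketitle

\begin{abstract}
Let $E_\theta$ be the span of the functions $1$ and $z$, with the
supremum norm over the arc $\{e^{is}:|s|\le\theta\}$, where
$0<\theta<\pi$. Ray answered a question of Pisier by showing that all
contractions from $E_\theta$ into $\BH$ are complete contractions. His
proof rests on a sum of squares theorem for operator polynomials and on
the constrained unitary dilation theorem of Choi and Li. We give a short
proof that needs neither. It uses only linear algebra and the separation
of convex sets in finite dimensions. A single lemma, which extends two
matrices to isometries, applies both to the map and to the matrix on
which the map is tested. The theorem then follows by expanding a square.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $E$ be a finite-dimensional complex Banach space. Parrott's example
\cite{Parrott} leads to a class of matrix representations of the
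polynomial algebra on the unit ball of $E$ which depend only on the value
and the derivative of a polynomial at the origin. Whether contractivity
implies complete contractivity for this class is governed by the constant
\[
\alpha(E)=\|\operatorname{id}:\MIN(E)\to\MAX(E)\|_{\mathrm{cb}};
\]
see Paulsen \cite{PA92} and Bagchi and Misra \cite{BM}. The implication
holds exactly when $\alpha(E)=1$, that is, when $E$ carries only one
operator space structure.

Paulsen \cite{PA92} showed that $\alpha(E)>1$ if $\dim E\ge5$. The same is
true for $\dim E\ge3$, while $\alpha(\ell_1^2)=\alpha(\ell_\infty^2)=1$
\cite[Chapter~3]{Pisier}. Pisier asked whether $\mathbb C$, $\ell_1^2$ and
$\ell_\infty^2$ exhaust the spaces with $\alpha(E)=1$
\cite[p.~79]{Pisier}. By a result of Gupta, Mal, Misra and Ray
\cite{GMMR}, no further example occurs among the subspaces of
$\ell_\infty^3$. Nevertheless the answer is negative. For $0<\theta<\pi$,
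let
\[
K_\theta=\{e^{is}:|s|\le\theta\},\qquad
E_\theta=\operatorname{span}_{\mathbb C}\{1,z\}\subset C(K_\theta),
\]
with $z$ the coordinate function. Ray proved that these spaces are
isometrically distinct from each other and from $\ell_1^2$ and
$\ell_\infty^2$, and he obtained the following theorem.

\begin{theorem}[{Ray \cite[Theorem~1]{Ray}}]\label{thm:main}
Let $0<\theta<\pi$ and let $H$ be any complex Hilbert space. If a linear
map $u:E_\theta\to\BH$ is contractive, then it is completely contractive
for the matrix norms of $C(K_\theta)$. Hence the operator space structure
of $E_\theta$ is unique.
\end{theorem}

In this paper we give an elementary proof of Theorem~\ref{thm:main}. The
only earlier proof we know is Ray's, which has two main steps. First, a
sum of squares theorem for operator polynomials that are positive on a
half-line \cite{CZ} is transferred from real to complex Hilbert spaces and
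used to dominate the Gram matrix of $u(1)$ and $u(z)$. Second, the
dilation theorem of Choi and Li \cite{CL} and Douglas's lemma
\cite{Douglas} factor $u$ through a unitary with spectrum in $K_\theta$,
to which the spectral theorem is applied.

We keep Ray's idea of testing $u$ only on the functions $1-tz$, $t\ge0$.
Our Lemma~\ref{lem:completion} is a matrix form of the conclusion of his
first step \cite[Corollary~5]{Ray}, and we prove it directly, without any
factorization of polynomials. The main new observation is that the second
step can be omitted. The values of a matrix function $C+Dz$ at the two
endpoints of the arc satisfy, up to phases, the hypothesis of the
\emph{same} lemma. After the lemma has been applied on both sides,
complete contractivity is read off from the identity \eqref{eq:identity}.

The devices in the proof of Lemma~\ref{lem:completion} are known from
other settings. Kretschmann, Schlingemann and Werner \cite{KSW}
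parametrize pairs of Stinespring dilations by a contraction and then use a
minimax argument. A polar decomposition followed by a choice of eigenbasis
is how Fuchs and Caves \cite{FC} find a measurement attaining the
fidelity. Separation followed by a rank-one decomposition is also the
scheme of Rantzer's proof of the Kalman--Yakubovich--Popov lemma
\cite{Rantzer}.

Section~\ref{sec:operator-spaces} fixes notation.
Section~\ref{sec:main-results} proves Lemma~\ref{lem:completion}, the
tensor inequality of Theorem~\ref{thm:tensor}, and
Theorem~\ref{thm:main}. Section~\ref{sec:nonisometry}, which is
independent of the rest, distinguishes the spaces $E_\theta$ and so
completes the answer to Pisier's question.

\section{Operator spaces}\label{sec:operator-spaces}

All spaces and linear maps are complex. The space $M_{m,n}$ of $m\times n$
matrices carries the operator norm, $M_n=M_{n,n}$, and $V\in M_{m,n}$ is
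called an isometry if $V^*V=I$. We write $\Ree T=(T+T^*)/2$.

For a Banach space $E$ and $x=(x_{ij})\in M_n(E)$, put
\[
\|x\|_{\MIN}=\sup_f\|(f(x_{ij}))\|,\qquad
\|x\|_{\MAX}=\sup_u\|(u(x_{ij}))\|,
\]
where $f$ runs over the contractive functionals on $E$, and $u$ over the
contractive linear maps from $E$ into $\BH$, with $H$ arbitrary. The
matrix norms of every operator space structure on $E$ lie between these
two \cite[Chapter~3]{Pisier}. Uniqueness of the structure therefore
amounts to the inequality $\|x\|_{\MAX}\le\|x\|_{\MIN}$ for all $n$ and
$x$.

An element of $M_n(E_\theta)$ is a function $x=C+Dz$ with $C,D\in M_n$.
Since point evaluations are contractive functionals, its norm in
$M_n(C(K_\theta))$ satisfies
\begin{equation}\label{eq:min}
\|x\|=\max_{\zeta\in K_\theta}\|C+\zeta D\|\le\|x\|_{\MIN}.
\end{equation}
If $u:E_\theta\to\BH$ is linear, then
\begin{equation}\label{eq:amplification}
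u^{(n)}(x):=(u(x_{ij}))=C\otimes u(1)+D\otimes u(z).
\end{equation}
The map $u$ is completely contractive if $\|u^{(n)}(x)\|\le\|x\|$ for all
$n$ and $x$.

\section{Main results}\label{sec:main-results}

For isometries $V,W\in M_{m,n}$, a vector $x$ and real numbers $t,\gamma$,
we have
\begin{equation}\label{eq:isometries}
\|(V+tW)x\|^2=(1+2\gamma t+t^2)\|x\|^2
+2t\bigl\langle(\Ree(V^*W)-\gamma I)x,x\bigr\rangle .
\end{equation}
So if $\Ree(V^*W)\le\gamma I$, then $\|V+tW\|^2\le1+2\gamma t+t^2$ for
$t\ge0$, and this bound survives the deletion of rows. We begin with the
converse.

\begin{lemma}\label{lem:completion}
Let $\gamma\in\mathbb R$, and let $X,Y\in M_n$ have norm less than one.
Suppose that
\begin{equation}\label{eq:half-line}
\|X+tY\|^2\le1+2\gamma t+t^2\qquad\text{for all }t\ge0.
\end{equation}
Then $X$ and $Y$ form the first $n$ rows of isometries
$\wt X,\wt Y\in M_{3n,n}$ with $\Ree(\wt X^*\wt Y)\le\gamma I$.
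\end{lemma}

\begin{proof}
The matrices $P=(I-X^*X)^{1/2}$ and $Q=(I-Y^*Y)^{1/2}$ are invertible. For
every contraction $\Gamma\in M_n$,
\[
V=\begin{pmatrix}X\\P\\0\end{pmatrix}
\qquad\text{and}\qquad
W_\Gamma=\begin{pmatrix}Y\\ \Gamma Q\\(I-\Gamma^*\Gamma)^{1/2}Q\end{pmatrix}
\]
are isometries. It suffices to find $\Gamma$ such that
\[
S_\Gamma:=\Ree(V^*W_\Gamma)-\gamma I=\Ree(X^*Y+P\Gamma Q)-\gamma I
\]
is negative semidefinite.

Suppose there is none. As $S_\Gamma$ is affine in $\Gamma$, these matrices
form a compact convex set, and this set misses the closed convex cone
$\{S:S\le0\}$. Separating the two gives a matrix $\rho\ge0$ with
\begin{equation}\label{eq:separation}
\tr(\rho S_\Gamma)>0\qquad\text{for all contractions }\Gamma.
\end{equation}
By compactness we may add a small positive multiple of $I$ to $\rho$, and
so assume that $R=\rho^{1/2}$ is invertible.

By polar decomposition, there is a unitary $\Gamma$ such that
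$-\Gamma QR^2P$ is positive definite. The congruent matrix
\[
G=(PR)^{-1}(-\Gamma QR^2P)(RP)^{-1}=-(PR)^{-1}\Gamma QR
\]
is then positive definite too. Choose an orthonormal basis $(e_j)$ with
$Ge_j=t_j^{-1}e_j$, $t_j>0$, and put $x_j=Re_j$. The eigenvalue equation
says that $Px_j+t_j\Gamma Qx_j=0$. Thus the second block of
$(V+t_jW_\Gamma)x_j$ vanishes. So does the third, because $\Gamma$ is
unitary. Hence
\[
\|(V+t_jW_\Gamma)x_j\|^2=\|(X+t_jY)x_j\|^2
\le(1+2\gamma t_j+t_j^2)\|x_j\|^2,
\]
and \eqref{eq:isometries} gives $\langle S_\Gamma x_j,x_j\rangle\le0$.
Therefore
\[
\tr(\rho S_\Gamma)=\tr(RS_\Gamma R)
=\sum_j\langle S_\Gamma x_j,x_j\rangle\le0,
\]
contrary to \eqref{eq:separation}.
\end{proof}

\subsection{Complete contractivity on the arc}

\begin{theorem}\label{thm:tensor}
Let $0<\theta<\pi$ and $c=\cos\theta$. Suppose that $A,B\in\BH$ and
$C,D\in M_n$ satisfy
\begin{align}
\|A-tB\|^2&\le1-2ct+t^2&&\text{for all }t\ge0,\label{eq:AB}\\
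\|C+\zeta D\|&\le1&&\text{for all }\zeta\in K_\theta.\label{eq:CD}
\end{align}
Then $\|C\otimes A+D\otimes B\|\le1$.
\end{theorem}

\begin{proof}
For $\xi,\eta\in H^n$, the number
$\langle(C\otimes A+D\otimes B)\xi,\eta\rangle$ depends only on the
compressions of $A$ and $B$ to the span of the coordinates of $\xi$ and
$\eta$. Compression preserves \eqref{eq:AB}, so we may assume that
$A,B\in M_m$. They are contractions, as one sees from $t=0$ and
$t\to\infty$. Multiplying $A,B,C,D$ by $r\in(0,1)$, and letting $r\to1$ at
the end, we may also assume that $\|A\|,\|B\|<1$ and that \eqref{eq:CD} is
strict.

Apply Lemma~\ref{lem:completion} to the pair $A,-B$ with $\gamma=-c$.
After a change of sign, it extends $A,B$ to isometries $\wt A,\wt B$ with
\begin{equation}\label{eq:first}
\Ree(\wt A^*\wt B)\ge cI.
\end{equation}

Next put $w=e^{i\theta/2}$ and
\[
X=\bar wC+wD,\qquad Y=wC+\bar wD.
\]
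These are unimodular multiples of $C+e^{\pm i\theta}D$, so they have norm
less than one. For $t\ge0$, the number $\mu=w+t\bar w$ is nonzero and has
argument in $[-\theta/2,\theta/2]$. Thus $\mu/\bar\mu\in K_\theta$, and
\begin{equation}\label{eq:endpoints}
\|X+tY\|^2=\|\bar\mu C+\mu D\|^2
=|\mu|^2\,\|C+(\mu/\bar\mu)D\|^2\le|\mu|^2=1+2ct+t^2.
\end{equation}
Lemma~\ref{lem:completion}, now with $\gamma=c$, extends $X,Y$ to
isometries $\wt X,\wt Y$ with $\Ree(\wt X^*\wt Y)\le cI$. Since
$w^2\ne\bar w^2$, the equations
\[
\wt X=\bar w\wt C+w\wt D,\qquad \wt Y=w\wt C+\bar w\wt D
\]
determine matrices $\wt C,\wt D$, whose first $n$ rows are $C,D$.

Put $M=\wt C^*\wt C+\wt D^*\wt D$ and $N=\wt C^*\wt D$. The relations
$\wt X^*\wt X=I=\wt Y^*\wt Y$ read
\[
M+e^{i\theta}N+e^{-i\theta}N^*=I=M+e^{-i\theta}N+e^{i\theta}N^*.
\]
As $\sin\theta\ne0$, they give $N=N^*$ and $M=I-2cN$. Moreover,
\[
cI\ge\Ree(\wt X^*\wt Y)=cM+2N=cI+2(\sin^2\theta)N,
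\]
so $N\le0$.

Finally, let $T=\wt C\otimes\wt A+\wt D\otimes\wt B$. Since $\wt A$ and
$\wt B$ are isometries,
\begin{equation}\label{eq:identity}
T^*T=M\otimes I+2N\otimes\Ree(\wt A^*\wt B)
=I+2N\otimes\bigl(\Ree(\wt A^*\wt B)-cI\bigr).
\end{equation}
By \eqref{eq:first}, the last term is the tensor product of a negative and
a positive semidefinite matrix. Hence $\|T\|\le1$. The matrix
$C\otimes A+D\otimes B$ is obtained from $T$ by deleting rows, so it is a
contraction as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be contractive, and put $A=u(1)$, $B=u(z)$ and $c=\cos\theta$. For
$t\ge0$,
\[
\|A-tB\|^2\le\max_{\zeta\in K_\theta}|1-t\zeta|^2=1-2ct+t^2.
\]
By Theorem~\ref{thm:tensor} and \eqref{eq:amplification}, we have
$\|u^{(n)}(x)\|\le\|x\|$ for all $n$ and all $x\in M_n(E_\theta)$. Taking
the supremum over $u$ and using \eqref{eq:min}, we get
$\|x\|_{\MAX}\le\|x\|_{\MIN}$.
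\end{proof}

The following two remarks play no part in the proof.

\begin{rem}
A duality explains why one lemma serves twice. By
Theorem~\ref{thm:tensor} for scalars, a functional $f$ lies in the unit
ball of $E_\theta^*$ if and only if the pair $f(1),-f(z)$ satisfies
\eqref{eq:half-line} with $\gamma=-\cos\theta$. In \eqref{eq:endpoints}
the points $\mu/\bar\mu$ are dense in $K_\theta$. So a scalar function
$C+Dz$ lies in the unit ball of $E_\theta$ if and only if the pair $X,Y$
satisfies \eqref{eq:half-line} with $\gamma=\cos\theta$. It follows that
$E_\theta^*$ is isometric to $E_{\pi-\theta}$.
\end{rem}

\begin{rem}
Ray's intermediate factorization \cite[Theorem~6]{Ray} can be recovered
afterwards from the standard extension and representation theorems
\cite[Theorems~8.2 and~8.4]{PaulsenBook}. By these, a map $u$ from a
subspace of a unital $C^*$-algebra into $\BH$ with
$\|u\|_{\mathrm{cb}}=1$ has the form $W^*\pi(\cdot)V$, where $\pi$ is a
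unital $*$-representation and $V,W$ are isometries. Now let
$u:E_\theta\to\BH$ be nonzero, and let $A=u(1)$ and $B=u(z)$ satisfy
\eqref{eq:AB}. Then $\kappa=\|u\|_{\mathrm{cb}}\le1$ by
Theorem~\ref{thm:tensor}. Representing $u/\kappa$ as above gives
\[
u(a+bz)=(\kappa W^*)(aI+bU)V\qquad\text{for all }a,b\in\mathbb C,
\]
where $\kappa W^*$ is a contraction and $U=\pi(z)$ is a unitary with
spectrum in $K_\theta$. For $u=0$, take $\kappa=0$ and $U=V=W=I$.
\end{rem}

\section{\texorpdfstring{Distinguishing $E_\theta$ from $\ell_\infty^2$,
$\ell_1^2$ and $E_\varphi$}{Distinguishing the spaces}}
\label{sec:nonisometry}

We now allow $\theta=\pi$ in the definition of $E_\theta$. Since the
maximum of $|a+b\zeta|$ on the unit circle $\mathbb T$ is $|a|+|b|$, we
have $E_\pi=\ell_1^2$. The next statement therefore contains the three
non-isometry results of \cite[Section~4]{Ray}. Passing to the extreme
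points of the dual ball lets us treat them together. The last paragraph of
the proof follows \cite[Proposition~3]{Ray}.

\begin{prop}[Ray]\label{prop:nonisometry}
Let $\theta,\varphi\in(0,\pi]$. Then $E_\theta$ is not linearly isometric
to $\ell_\infty^2$, and it is linearly isometric to $E_\varphi$ only if
$\theta=\varphi$.
\end{prop}

\begin{proof}
Identify $f\in E_\theta^*$ with $(f(1),f(z))\in\mathbb C^2$, and let
\[
\Sigma_\theta=\{(\lambda,\lambda\zeta):\lambda\in\mathbb T,\
\zeta\in K_\theta\}.
\]
Since $\|a+bz\|$ is the maximum of $\Ree(ap+bq)$ over
$(p,q)\in\Sigma_\theta$, the unit ball of $E_\theta^*$ is the convex hull
of the compact set $\Sigma_\theta$. This set lies on a Euclidean sphere,
so it is exactly the set of extreme points of that ball. It is connected,
whereas the extreme points of the unit ball of
$(\ell_\infty^2)^*=\ell_1^2$ form two disjoint circles. This proves the
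first assertion.

The adjoint of an isometry of $E_\varphi$ onto $E_\theta$ is an invertible
matrix $L\in M_2$ with $L\Sigma_\theta=\Sigma_\varphi$. If $(a,b)$ is a
row of $L$, then $|a+b\zeta|=1$ on $K_\theta$, so $\Ree(\bar ab\zeta)$ is
constant there. An arc does not lie on a line, and hence $ab=0$. Thus $L$
is diagonal or antidiagonal, with unimodular nonzero entries. Applying
$(p,q)\mapsto q/p$ to both sides of $L\Sigma_\theta=\Sigma_\varphi$ shows
that $K_\varphi$ is a rotation of $K_\theta$ or of its complex conjugate.
The two arcs then have equal length, which means $\theta=\varphi$.
\end{proof}

\end{document}
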